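\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}}

\begin{document}
\title[A Short Proof of Fife-McLeod's Theorem]
{A Short Proof of Fife-McLeod's Theorem for Periodic Degenerate Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lou and Lu extended the convergence theorem of Fife and McLeod to {\it degenerate diffusion equations with a periodic reaction}: each half of a spreading solution approaches a {\it periodic traveling sharp wave}. We give a short proof of their theorem, including the construction of the wave. It rests on explicit comparison functions and on Sturm's lemma for a single sign change, and it uses neither Darcy's law nor gradient estimates at the free boundary. It also removes their structural condition on the diffusion, their smallness condition on the oscillation of the medium, and their extra hypotheses in the bistable case.
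\end{abstract}

\maketitle

\section{Introduction}
We study nonnegative solutions of
\begin{equation}\label{E}
u_t=[A(u)]_{xx}+F(x,u),\qquad F(x,u):=f(x,u)[\kappa(x)-u],\qquad x\in\R .
\tag{E}
\end{equation}
The diffusion degenerates at $u=0$, the model being $A(u)=u^m$ with $m>1$:
\begin{equation}\label{A}
\left\{
\begin{array}{l}
A\in C^1([0,\infty))\cap C^\infty((0,\infty)),\quad A(0)=A'(0)=0,\quad A',A''>0\mbox{ in }(0,\infty),\\[1mm]
\Psi(u):=\int_0^u \frac{A'(s)}{s}\,ds<\infty,\qquad \frac{sA''(s)}{A'(s)}\to A_*\in(0,\infty)\mbox{ as }s\downarrow 0 .
\end{array}\right.
\tag{A}
\end{equation}
The reaction satisfies
\begin{equation}\label{F}
\left\{
\begin{array}{l}
f,\kappa\mbox{ are $C^2$ and $L$-periodic in }x,\quad f(x,0)\equiv0,\quad f>0\mbox{ for }u>\theta,\\
\mbox{where }0\le\theta<\kappa_0:=\min\kappa<\kappa^0:=\max\kappa;\\
F(x,u)\ge g_0(u)\mbox{ for some }g_0\in C^2([0,\infty))\mbox{ with }g_0(0)=g_0(\kappa_0)=0\\
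\mbox{and }\int_u^{\kappa_0}A'(s)g_0(s)\,ds>0\mbox{ for }0\le u<\kappa_0 .
\end{array}\right.
\tag{F}
\end{equation}

For linear diffusion and a homogeneous bistable reaction, Fife and McLeod \cite{FM} showed that a solution which spreads from compactly supported data splits into two traveling fronts with fixed shifts. Convergence to fronts in periodic media was studied, among others, by Ducrot, Giletti and Matano \cite{DGM} and by Ding, Hamel and Zhao \cite{DHZ}. With degenerate diffusion the relevant fronts are {\it sharp}, that is, they vanish beyond a free boundary. Convergence to such fronts for homogeneous porous medium equations is due to Bir\'o \cite{Biro}, Du, Quir\'os and Zhou \cite{DQZ}, and G\'arriz \cite{Garriz}. Lou \cite{Lou} constructed a periodic sharp wave when $A(u)=u^m$. Lou and Lu \cite{LL} did so for \eqref{E}, and proved the corresponding Fife-McLeod theorem \cite[Theorem 1.4]{LL}.

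Their proof, the only one known to us, works at the free boundary. It uses Darcy's law, an intersection theory for interfaces, and uniform two-sided bounds for the slope of the pressure $\Psi(u)$. It also requires a family of compactly supported periodic waves and, in the bistable case, a threshold solution and a ground state. Our purpose is to prove the theorem without these tools. The argument has three parts.

(1) We follow the solution with Heaviside data along a slowly moving line, and renormalize when it first reaches a fixed level there. The limit is automatically nontrivial and sharp. Its translates are totally ordered, which makes it a periodic wave.

(2) We perturb the wave only far behind its free boundary. Near the free boundary our super- and subsolutions are just the wave with a faster or slower clock, and there the inequality $U_t\ge0$ is all that is needed.

(3) We show that the largest time shift of the wave lying asymptotically below the solution is its limit. The steepness of the wave takes the place of a Hopf lemma at the free boundary.

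\medskip
We begin with the wave. An {\it entire solution} is a solution defined on $\R^2$.

\begin{thm}[{\bf Periodic traveling sharp wave}]\label{thm:wave}
Assume \eqref{A} and \eqref{F}. There exist $T>0$ and an entire solution $0\le U\le\kappa^0$ such that
\begin{equation}\label{per}
U(x,t+T)\equiv U(x-L,t).
\end{equation}
With $c^*:=L/T$, it has the following properties.
\begin{enumerate}[{\rm (i)}]
\item For a continuous nondecreasing function $R$, we have $U>0$ and $U_t>0$ when $x<R(t)$, and $U=0$ when $x\ge R(t)$.
\item For a positive $L$-periodic stationary solution $p$, we have $U<p$. Moreover $U-p\to0$ and $U_t\to0$ as $x-c^*t\to-\infty$.
\item If $0\le Z\le\kappa^0$ is an entire solution and $U(x_1,t)<Z(x_1,t')$ for some $x_1,t,t'$, then $U(x,t)\le Z(x,t')$ for all $x\ge x_1$.
\end{enumerate}
\end{thm}

Let $\calS$ be the set of $L$-periodic stationary solutions with values in $[\kappa_0,\kappa^0]$. The remaining results use two more conditions:
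\begin{equation}\label{F1}
F_u(x,u)<0\qquad\mbox{for }x\in\R,\ \kappa_0\le u\le\kappa^0,\tag{F1}
\end{equation}
\begin{equation}\label{F2}
f(x,u)\le0\qquad\mbox{for }x\in\R,\ 0\le u\le\theta.\tag{F2}
\end{equation}
Condition \eqref{F1} is taken from \cite{LL}. Condition \eqref{F2} contains the three cases of \cite[Theorem 1.4]{LL}: monostable ($\theta=0$), bistable ($f<0$ for $0<u<\theta$) and combustion ($f=0$ for $0<u<\theta$).

\begin{prop}\label{prop:p}
Assume \eqref{A}, \eqref{F}, \eqref{F1} and \eqref{F2}. Then the wave in Theorem \ref{thm:wave} can be chosen so that $\calS=\{p\}$ and, for some $M_*,\delta_*>0$,
\begin{equation}\label{tail}
0<p(x)-U(x,t)\le M_*e^{\delta_*(x-c^*t)},\qquad x,t\in\R.
\end{equation}
\end{prop}

The reflected reaction $F(-x,u)$ satisfies the same hypotheses. We write $\widetilde U,\widetilde R$ for its wave and free boundary, so that $\widetilde U(-x,t)$ is the leftward wave of \eqref{E}. A solution is {\it spreading} if it converges locally uniformly to an element of $\calS$ as $t\to\infty$.

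\begin{thm}[{\bf Fife-McLeod's theorem}]\label{thm:main}
Assume \eqref{A}, \eqref{F}, \eqref{F1} and \eqref{F2}. Let $u$ be a spreading solution with continuous, compactly supported initial data, and let $l(t)<r(t)$ be the extreme points of the support of $u(\cdot,t)$.
\begin{enumerate}[{\rm (i)}]
\item $\calS$ has exactly one element $p$.
\item For every small $c>0$ there are $M,\delta_0>0$ such that
\begin{equation}\label{center}
\max_{|x|\le ct}|u(x,t)-p(x)|\le Me^{-\delta_0t},\qquad t>0.
\end{equation}
\item There are $t^*,t_*\in\R$ such that, as $t\to\infty$,
\begin{align}
r(t)-R(t+t^*)\to0,&\qquad \sup_{x\ge0}|u(x,t)-U(x,t+t^*)|\to0,\label{right}\\
l(t)+\widetilde R(t+t_*)\to0,&\qquad \sup_{x\le0}|u(x,t)-\widetilde U(-x,t+t_*)|\to0.\label{left}
\end{align}
For some $K,\omega_1,\omega_2>0$ and all large $t$,
\begin{align}
|u(x,t)-U(x,t+t^*)|&\le Ke^{-\omega_1(R(t+t^*)-x)}+Ke^{-\omega_2t},&& x\ge0,\label{right-exp}\\
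|u(x,t)-\widetilde U(-x,t+t_*)|&\le Ke^{-\omega_1(x-l(t+t_*))}+Ke^{-\omega_2t},&& x\le0.\label{left-exp}
\end{align}
\item The wave is unique. More precisely, suppose that an entire solution $\widehat U$ satisfies \eqref{per} with some period $\widehat T>0$, that $\widehat U(x,0)=0$ for large $x$, and that $\widehat U(x,0)-p(x)\to0$ as $x\to-\infty$. Then $\widehat U$ is a time shift of $U$.
\end{enumerate}
\end{thm}

\begin{remark}\rm
By (iv), $U$ is the wave of \cite{LL} up to a time shift, and (i)--(iii) are the conclusions of \cite[Theorem 1.4]{LL}, with the correction explained in Remark \ref{rem:left}. There, (iii) is proved under the further conditions
\[
uA''(u)\Psi(u)\ge[A'(u)]^2,\qquad \kappa^0-\kappa_0\ll1 .
\]
That paper also assumes $A'''>0$ and, in the bistable case, $f_u(x,0)<0<f_u(x,\theta)$ and the existence of a periodic steady state around $\theta$. None of this is needed here. The existence theorem in \cite{LL} asserts in addition that $R\in C^1$, that $R'>0$, and that Darcy's law holds (see also \cite{LL2}). These properties are not part of the convergence theorem, and we neither use nor reprove them.
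\end{remark}

\begin{remark}\label{rem:left}\rm
In \cite{LL}, \eqref{left} and \eqref{left-exp} are written with $U,R$ in place of $\widetilde U,\widetilde R$. This is the same statement when $F$ is even in $x$, but it cannot hold in general. Indeed, letting $t\to\infty$ at fixed $x$ would give $p(x)=p(-x)$. Since $\kappa$ is not constant, neither is $p$, and this identity fails once the origin is moved to a point where $p'\ne0$.
\end{remark}

\begin{remark}\rm
Several ingredients are borrowed. Steepest entire solutions obtained from Heaviside data, and their periodicity, come from \cite{DGM} and Nadin \cite{Nadin}; the same starting point is used in \cite{Lou,LL}. Playing a slow supersolution against a faster subsolution is familiar from ignition fronts, see Zlato\v{s} \cite{Z}. Our barriers are a truncated form of those in \cite{FM}, and the improvement of the shift follows Chen's squeezing technique \cite{Chen}. Our contribution is the arrangement (1)--(3), which makes these ideas work without any analysis of the interface.
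\end{remark}

Section 2 collects standard facts and four comparison lemmas. Theorem \ref{thm:wave}, Proposition \ref{prop:p} and Theorem \ref{thm:main} are proved in sections 3, 4 and 5, respectively.

\section{Preliminaries}
We always assume \eqref{A} and \eqref{F}. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Basic properties}
Put $\N u:=u_t-[A(u)]_{xx}-F(x,u)$. A solution (subsolution, supersolution) is a bounded, nonnegative, continuous function with $\N u=0$ ($\le0$, $\ge0$) in the sense of distributions. We use the following standard facts; see \cite{ACP,DB,Sacks,Vaz} for the degenerate theory and \cite{LSU} for the classical one.

\begin{enumerate}[(a)]
\item {\it Well-posedness and compactness.} Bounded, piecewise continuous data $u_0\ge0$ determine a unique solution. It attains the data at their points of continuity, and $u\le\max\{\sup u_0,\kappa^0\}$. Uniformly bounded solutions have a common modulus of continuity on $\R\times[t_0,\infty)$ for each $t_0>0$. If the data converge boundedly and almost everywhere, the solutions converge locally uniformly in $t>0$.

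\item {\it Comparison.} Let $J$ be a closed interval, bounded or not. If a subsolution lies below a supersolution on the parabolic boundary of $J\times[t_0,t_1]$, it does so throughout. The same then holds in a region $\{x\ge y+ct,\ t_0\le t\le t_1\}$ if the inequality on the slanted side is strict: it persists near that side, which can therefore be replaced by a staircase.

\item {\it Positivity.} Solutions are classical, with interior Schauder estimates, where they are positive. If $u(x_0,t_0)>0$, then $u(x_0,t)>0$ for all $t>t_0$.
\end{enumerate}

For the last assertion, compare $u$ with $A^{-1}\big(\eta e^{-\lambda(t-t_0)}\cos k(x-x_0)\big)$ on $|x-x_0|\le\pi/(2k)$, with $k$ large and $\eta$ small. This is a subsolution for large $\lambda$, because $sA'(s)/A(s)\to1+A_*$ as $s\downarrow0$.

Where two solutions $u,z$ are positive, $Y:=A(u)-A(z)$ solves
\begin{equation}\label{lin}
Y_t=A'(u)Y_{xx}+\beta Y,\qquad \beta Y:=A'(u)[F(x,u)-F(x,z)]+[A'(u)-A'(z)]z_t,
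\end{equation}
with $\beta$ locally bounded. So the strong maximum principle applies there.

\subsection{Steepness}
We call a function $v_1$ on $\R$ {\it steeper} than $v_2$ if there are no $x_1<x_2$ with $v_1(x_1)<v_2(x_1)$ and $v_1(x_2)>v_2(x_2)$. This relation is preserved under pointwise limits. The next lemma is the simplest case of Sturm's theorem, with its classical proof (cf. \cite{Matano}).

\begin{lem}\label{lem:sturm}
Let $u,z$ be solutions whose data satisfy $u_0\ge z_0$ for $x<0$ and $u_0\le z_0$ for $x>0$. Then $u(\cdot,t)$ is steeper than $z(\cdot,t)$ for every $t>0$.
\end{lem}

\begin{proof}
Set both data equal to zero on $[-2/k,2/k]$, mollify at scale $1/k$, and add $1/k$. This preserves the hypothesis, and by (a) it suffices to treat the new data. For them, \eqref{lin} is uniformly parabolic with bounded coefficients in the strip $\R\times[0,t]$. By the maximum principle, each component of $\{Y>0\}$ or $\{Y<0\}$ in the strip meets the initial line. If $Y(x_1,t)<0<Y(x_2,t)$ with $x_1<x_2$, then a path in $\{Y<0\}$ joins $(x_1,t)$ to the positive $x$-axis, and a path in $\{Y>0\}$ joins $(x_2,t)$ to the negative $x$-axis. These paths must cross, which is absurd.
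\end{proof}

\subsection{Control of the support}
Call a pair $(c,\varepsilon)$ of positive numbers {\it compatible} if
\[
A'(s)F(x,s)\le c^2s/4\qquad\mbox{for }x\in\R,\ 0\le s\le\varepsilon .
\]
We have $F(x,s)\le Cs$ and $A'(0)=0$. Hence any $\varepsilon$ is compatible with all large $c$, and any $c$ is compatible with all small $\varepsilon$. Under \eqref{F2}, any $c$ is compatible with all $\varepsilon>\theta$ close to $\theta$.

\begin{lem}\label{lem:edge}
Let $u$ be a solution with $u(\cdot,t_0)=0$ on $[y,\infty)$, and let $t_1>t_0$.
\begin{enumerate}[{\rm (i)}]
\item If $(c,\varepsilon)$ is compatible and $u(y+c(t-t_0),t)<\varepsilon$ for $t_0\le t<t_1$, then
\[
u(x,t)=0\qquad\mbox{for }x\ge y+c(t-t_0)+2\Psi(\varepsilon)/c,\quad t_0\le t\le t_1 .
\]
\item If $u(y,t_1)=0$, then $u(\cdot,t_1)=0$ on $[y,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). We use the usual barrier with linear pressure,
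\[
\Psi(\bar u):=\Big(\Psi(\varepsilon)-\frac c2\,[x-y-c(t-t_0)]\Big)_+,\qquad x\ge y+c(t-t_0).
\]
Then $\bar u_t=-c\bar u_x$ and $[A(\bar u)]_x=-\frac c2\bar u$ as distributions, and $\bar u$ is absolutely continuous in $x$. So $\bar u_t-[A(\bar u)]_{xx}=-\frac c2\bar u_x$. This equals $c^2\bar u/(4A'(\bar u))\ge F(x,\bar u)$ where $\bar u>0$, and $0$ elsewhere. Thus $\bar u$ is a supersolution. It equals $\varepsilon$ on the slanted side, so (b) gives $u\le\bar u$.

(ii). By (c), $u(y,t)=0$ for $t_0\le t\le t_1$. Compare $u$ with $0$ on $[y,\infty)$.
\end{proof}

Taking $\varepsilon>\sup u$ in (i) shows that supports grow at most linearly.

\subsection{A spreading condition}
The following is an explicit version of the compactly supported subsolutions used in \cite{AW,LL}.

\begin{lem}\label{lem:bump}
There are numbers $d\in(\theta,\kappa_0)$, arbitrarily close to $\kappa_0$, with the following property. For some $\ell,c_0>0$, every solution with $u(\cdot,t_0)\ge d$ on $(x_0-\ell,x_0+\ell)$ satisfies
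\[
u(x,t)\ge d\qquad\mbox{for }|x-x_0|\le c_0(t-t_0).
\]
\end{lem}

\begin{proof}
Let $G(s):=\int_0^sA'g_0$. By \eqref{F}, $G<G(\kappa_0)$ on $[0,\kappa_0)$ and $G'(\kappa_0)=0$. For small $\eta>0$, let $d$ maximize $G(s)-2\eta s$ on $[0,\kappa_0]$. Then $d<\kappa_0$, and $d\to\kappa_0$ as $\eta\to0$. For $0\le s\le d$ put
\[
P(s):=\sqrt{2[G(d)-G(s)-\eta(d-s)]}\ \ge\ \sqrt{2\eta(d-s)} .
\]
Define $\varphi(x)$ by $|x|=\int_{\varphi}^dA'/P$ for $|x|\le\ell:=\int_0^dA'/P$, and by $0$ otherwise. In $(-\ell,\ell)$ we have $[A(\varphi)]'=-{\rm sgn}(x)P(\varphi)$, hence
\[
[A(\varphi)]''+g_0(\varphi)=\frac{\eta}{A'(\varphi)}\ge c_0|\varphi'|,\qquad c_0:=\frac{\eta}{\max P}.
\]
At $\pm\ell$ the function $A(\varphi)$ has convex corners. So $\varphi(x-x_0-c(t-t_0))$ is a subsolution whenever $|c|\le c_0$. Since $\varphi\le\varphi(0)=d$, comparison completes the proof.
\end{proof}

\subsection{Stability of the stationary solution}
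We fix $d,\ell,c_0$ as in Lemma \ref{lem:bump}. When \eqref{F1} holds, we choose $d$ and a number $d'>\kappa^0$ so that
\[
F_u<0\quad\mbox{on }\R\times I,\qquad I:=[d,d'] .
\]

\begin{lem}\label{lem:box}
Assume \eqref{F1} and let $p\in\calS$. There are $C,\nu>0$ such that, if a solution $u$ takes values in $I$ on a box $[x_0-\rho,x_0+\rho]\times[t_0-\rho,t_0]$, then
\[
|u(x_0,t_0)-p(x_0)|\le Ce^{-\nu\rho}.
\]
In particular, $\calS=\{p\}$.
\end{lem}

\begin{proof}
For $z=p$, the coefficient in \eqref{lin} satisfies $\beta\le-\beta_0<0$, with $\beta_0$ independent of $u$. If $\nu\le\beta_0$ and $\nu^2A'(d')\le\beta_0$, then
\[
A(d')\big(e^{-\nu(t-t_0+\rho)}+e^{\nu(x-x_0-\rho)}+e^{-\nu(x-x_0+\rho)}\big)
\]
is a supersolution of \eqref{lin}. It dominates $\pm Y$ on the parabolic boundary of the box, hence at $(x_0,t_0)$. For the last assertion take $u\in\calS$ and let $\rho\to\infty$.
\end{proof}

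\section{Construction of the Sharp Wave}

\noindent{\it Proof of Theorem \ref{thm:wave}.} Put $c:=c_0/2$, and fix $\varepsilon\in(0,d)$ compatible with $c$. If \eqref{F2} holds, take $\varepsilon>\theta$.

\step{Step 1. Renormalization.}
Let $w$ be the solution with data $\kappa^0$ for $x<0$ and $0$ for $x\ge0$. By Lemma \ref{lem:bump}, $w\ge d>\varepsilon$ in the cone $|x+\ell|\le c_0t$. For each integer $n\ge1$, the line $x=n+ct$ starts where $w=0$ and eventually enters this cone. So there is a first time $t_n$ with $w(n+ct_n,t_n)=\varepsilon$. Since supports grow at most linearly, $t_n\to\infty$. By Lemma \ref{lem:edge} (i),
\[
w(x,t)=0\qquad\mbox{for }x\ge n+ct+2\Psi(\varepsilon)/c,\quad 0\le t\le t_n .
\]
Write $n+ct_n=k_nL+y_n$ with $k_n\in\mathbb Z$ and $y_n\in[0,L)$. Along a subsequence, $y_n\to y$ and $w(x+k_nL,t+t_n)$ converges locally uniformly to an entire solution $0\le U\le\kappa^0$. It satisfies
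\begin{equation}\label{sharp}
U(y,0)=\varepsilon,\qquad U(x,t)=0\quad\mbox{for }x\ge ct+C,\ t\le0 .
\end{equation}
Let $0\le Z\le\kappa^0$ be an entire solution. Apply Lemma \ref{lem:sturm} to $w$ and $Z(x-k_nL,t-t_n)$ and pass to the limit. We find that $U(\cdot,t)$ is steeper than $Z(\cdot,t)$. As $Z$ may be shifted in time, this proves (iii).

\step{Step 2. Monotonicity and periodicity.}
Consider the entire solutions $U^s(x,t):=U(x,t+s)$, $s\in\R$, and $U_L(x,t):=U(x-L,t)$. By (iii), any two of them are steeper than each other, so at each time their difference does not change sign. One of the two inequalities therefore holds along a sequence of times tending to $-\infty$, and then on $\R^2$ by comparison. Thus these solutions are totally ordered.

If $U^s\le U$ for some $s>0$, then $U(y,-js)\ge\varepsilon$ for all $j\ge1$, contrary to \eqref{sharp}. Hence $U$ is nondecreasing in $t$.

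The closed sets $\{s: U^s\ge U_L\}$ and $\{s: U^s\le U_L\}$ cover $\R$. Neither is empty, because for large $s$ \eqref{sharp} gives
\[
U^s(y,-s)=\varepsilon>0=U_L(y,-s),\qquad U^{-s}(y+L,0)=0<\varepsilon=U_L(y+L,0).
\]
So they have a common point $T$, which is \eqref{per}. Then $U(y+jL,jT)=\varepsilon$ for all $j\in\mathbb Z$, and \eqref{sharp} forces $T>0$.

\step{Step 3. The positivity set.}
By Step 2 and \eqref{sharp}, $R(t):=\sup\{x: U(x,t)>0\}$ is finite and nondecreasing, and $R(t+T)=R(t)+L$. In particular $R(t)-c^*t$ is bounded. By \eqref{sharp} and Lemma \ref{lem:edge} (ii), $U>0$ for $x<R(t)$.

The function $R$ is left continuous because $U$ is continuous. Given $t_0$ and a small $\varepsilon'>0$, Lemma \ref{lem:edge} (i) with the pair $(1,\varepsilon')$ gives $R(t)\le R(t_0)+(t-t_0)+2\Psi(\varepsilon')$ for $t>t_0$ close to $t_0$. So $R$ is also right continuous.

Where $U>0$, the function $m:=[A(U)]_t\ge0$ solves
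\[
m_t=A'(U)m_{xx}+\Big(F_u(x,U)+\frac{A''(U)}{A'(U)}U_t\Big)m .
\]
Suppose that $m(x_0,t_0)=0$ with $x_0<R(t_0)$. By the strong maximum principle, $U(x_0,\cdot)$ is constant backward from $t_0$ for as long as it is positive, hence on $(-\infty,t_0]$. This contradicts \eqref{sharp}, and (i) is proved.

\step{Step 4. The limit behind the wave.}
As $t\to\infty$, $U(\cdot,t)$ increases locally uniformly to a stationary solution $p$. By (i), $p>U$, and by \eqref{per}, $p$ is $L$-periodic. Using \eqref{per} to bring $x$ into $[0,L]$, we see that $U-p\to0$ as $x-c^*t\to-\infty$. Interior estimates then give $U_t\to0$. This proves (ii). \hfill\qed

\section{The Wave for Monostable, Bistable and Combustion Reactions}

\noindent{\it Proof of Proposition \ref{prop:p}.}
By \eqref{F} and \eqref{F2}, the constant $\theta$ is an entire solution. Since $U(y,0)=\varepsilon>\theta$, Theorem \ref{thm:wave} (iii) gives $U(x,0)\ge\theta$ for $x<y$. As $p>U$ and $p$ is periodic, $p>\theta$ everywhere. At a minimum point $x$ of $p$ we have $F(x,p)\le0<f(x,p)$, so $p(x)\ge\kappa(x)\ge\kappa_0$. Thus $p\in\calS$, and $\calS=\{p\}$ by Lemma \ref{lem:box}.

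We can now fix $D>0$ such that
\begin{equation}\label{D}
\tfrac12(d+\kappa_0)\le U(x,t)\le\kappa^0\qquad\mbox{for }x-c^*t\le2-D .
\end{equation}
For $x-c^*t<-D$, Lemma \ref{lem:box} with $\rho=(c^*t-x-D)/(1+c^*)$ gives \eqref{tail}. Elsewhere \eqref{tail} holds once $M_*$ is large. \hfill\qed

\section{Asymptotic Behavior of Spreading Solutions}
In this section we assume \eqref{F1} and \eqref{F2}. We let $u$ be any spreading solution whose initial data vanish for large $x$, and put $r(t):=\sup\{x: u(x,t)>0\}<\infty$. We move the time origin of $U$ to the last zero of $R$, adjusting $D$ and $M_*$, so that
\begin{equation}\label{norm}
R(0)=0<R(t)\qquad\mbox{for }t>0 .
\end{equation}

\subsection{Exponential estimate in the middle}
\begin{lem}\label{lem:center}
The estimate \eqref{center} holds for $0<c<c_0$, and $\limsup_{t\to\infty}\sup_{\R}\,[u(\cdot,t)-p]\le0$.
\end{lem}

\begin{proof}
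Let $\bar u\ge u$ be the solution with constant data $M_1:=\max\{\sup u,d'\}$. On $\R\times[d',M_1]$ we have $F\le-\mu$ for some $\mu>0$. Comparison gives $\kappa_0\le\bar u\le\max\{M_1-\mu t,d'\}$. So $\bar u$ eventually takes values in $I$, and $\bar u\to p$ uniformly by Lemma \ref{lem:box}. This proves the second assertion.

Since $u$ is spreading, Lemma \ref{lem:bump} now shows that $u\in I$ in a cone $|x|\le c_0(t-t_0)$. If $\gamma>0$ is small and $t$ is large, this cone contains the box of Lemma \ref{lem:box} with $\rho=\gamma t$ at every point $(x,t)$ with $|x|\le ct$. This gives \eqref{center} for large $t$, and for all $t>0$ after increasing $M$.
\end{proof}

\subsection{Super- and subsolutions}
Let $\delta_0$ be the exponent in \eqref{center} for $c=c_0/2$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,-D]$ and $\chi=0$ on $[1-D,\infty)$. For $s\in\R$ and small $|q|$, define $W=W_{q,s}(x,t)$ for $t\ge0$ by
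\[
A(W)=A(U(x,\tau))+qe^{-\delta t}\chi(x-c^*\tau),\qquad \tau:=s+t+\sigma q(1-e^{-\delta t}).
\]
By \eqref{D}, the perturbation is supported where $U$ is bounded away from $0$. Hence
\begin{equation}\label{W-U}
|W(x,t)-U(x,\tau)|\le Ce^{-\delta t},\qquad W(x,t)=0\quad\mbox{for }x\ge R(\tau).
\end{equation}

\begin{lem}\label{lem:W}
There are $\delta\in(0,\delta_0]$ and $\sigma,q_0>0$ such that, for every $s$ and $0<q\le q_0$, $W_{q,s}$ is a supersolution and $W_{-q,s}$ is a subsolution.
\end{lem}

\begin{proof}
Let $0<|q|\le q_0$, and write $h:=qe^{-\delta t}$ and $\xi:=x-c^*\tau$. Then $\tau'=1+\sigma\delta h$. We must show that $\N W/h\ge0$. The number $q_0$ is chosen last, so small that $|\tau'-1|\le\frac12$ and that $W\in I$ for $\xi<2-D$.

In the region $\xi>1-D$, which contains the free boundary, $W=U(x,\tau)$. So $\N W=\sigma\delta h\,U_t(x,\tau)$ as distributions, and $U_t\ge0$.

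In the region $\xi<2-D$ everything is classical, and
\[
\N W=\Big(\frac{\tau'A'(U)}{A'(W)}-1\Big)U_t+F(x,U)-F(x,W)-h\,\frac{\delta\chi+c^*\tau'\chi'}{A'(W)}-h\chi'' .
\]
Here $U,W\in I$, where $F_u$ has a negative upper bound, and $\chi/C\le(W-U)/h\le C\chi$. Therefore
\[
\frac{\N W}{h}\ge\Big(\frac{\sigma\delta}{C}-C\Big)U_t+\Big(\frac1C-C\delta\Big)\chi-C\big(|\chi'|+|\chi''|\big),
\]
with $C$ independent of $\delta,\sigma,q,s$. Take $\delta:=\min\{\delta_0,C^{-2}\}$. The last term vanishes outside the strip $-D\le\xi\le1-D$. On this strip $U_t$ has a positive minimum, by \eqref{per} and Theorem \ref{thm:wave} (i). So the right side is nonnegative when $\sigma$ is large.
\end{proof}

\subsection{Convergence to the sharp wave}\mbox{}

\smallskip
\noindent{\it Proof of Theorem \ref{thm:main}.} Parts (i) and (ii) are contained in Proposition \ref{prop:p} and Lemma \ref{lem:center}. In Steps 1--5 we prove \eqref{right} and \eqref{right-exp} for the solution $u$ of this section.

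\step{Step 1. Upper bound.}
By Lemma \ref{lem:center}, $A(u(\cdot,t_0))\le A(p)+q_0/2$ for some $t_0>0$. If $s$ is large, then $\chi(x-c^*s)=1$ and $A(U(x,s))\ge A(p(x))-q_0/2$ for all $x\le r(t_0)$. So $u(\cdot,t_0)\le W_{q_0,s}(\cdot,0)$ on $\R$. With $b:=s-t_0+\sigma q_0$, comparison and \eqref{W-U} give
\begin{equation}\label{upper}
u(x,t)\le U(x,t+b)+Ce^{-\delta t},\qquad r(t)\le R(t+b),\qquad x\in\R,\ t\ge t_0 .
\end{equation}

\step{Step 2. Lower bound.}
We first prove the following.

\smallskip
\noindent{\bf Claim.} {\it Let $0<q\le q_0$ and $s\ge D/c^*$, and let $t_0$ be large, depending only on $q$ and $u$. If $u(\cdot,t_0)\ge W_{-q,s}(\cdot,0)$ on $[0,\infty)$, then, with $a:=s-t_0-\sigma q$ and some $C=C(t_0)$,}
\begin{equation}\label{lower}
u(x,t)\ge U(x,t+a)-Ce^{-\delta t},\qquad x\ge0,\ t\ge t_0 .
\end{equation}

Indeed, $\tau\ge s$, so $\chi=1$ at $x=0$. By \eqref{center} and $\delta\le\delta_0$, for large $t_0$ we have
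\[
A(W_{-q,s}(0,t))\le A(p(0))-qe^{-\delta t}\le A(u(0,t_0+t)),\qquad t\ge0 .
\]
Comparison on $[0,\infty)$ and \eqref{W-U} prove the claim.

Take $q=q_0$ and $s=D/c^*$. The function $U(\cdot,s)$ is smaller than $p$ and vanishes for large $x$, so the hypothesis of the claim holds for large $t_0$. Thus \eqref{lower} holds for some $a=a_0$. Call a number $a$ {\it admissible} if
\[
\liminf_{t\to\infty}\ \inf_{x\ge0}\,[u(x,t)-U(x,t+a)]\ge0 .
\]
Then $a_0$ is admissible. For any admissible $a$, \eqref{upper} and \eqref{per} give $U(x,t+a)\le U(x,t+b)$ on $\R^2$, so $a\le b$. Since $U$ is uniformly continuous, there is a largest admissible number $t^*\in[a_0,b]$.

\step{Step 3. Convergence near the front.}
Let $V$ be the locally uniform limit of a subsequence of
\[
u_n(x,t):=u(x+nL,t+nT-t^*).
\]
It is an entire solution, and $U(x,t)\le V(x,t)\le U(x,t+b-t^*)\le\kappa^0$. We show that $V(\cdot,0)=U(\cdot,0)$.

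Suppose first that $V(x,0)>U(x,0)$ for all $x<0$. Then $U(-1,t)<V(-1,0)$ for some small $t>0$. Theorem \ref{thm:wave} (iii) and \eqref{norm} give
\[
V(0,0)\ge U(0,t)>0=U(0,0).
\]
So the strict inequality extends across the free boundary: $V(\cdot,0)>U(\cdot,0)$ on $(-\infty,x_1]$ for some $x_1>0$. By Theorem \ref{thm:wave} (ii), there is $x_0\le-D$ such that $[A(U)]_t\le1/(4\sigma)$ for $x\le x_0$ and $t\ge0$. Choose $\eta>0$ so small that
\[
q:=\frac{\eta}{2\sigma}\le q_0,\qquad R(\eta)\le x_1,\qquad U(\cdot,\eta)<V(\cdot,0)\ \mbox{ on }[x_0,x_1].
\]
For large $n$ in the subsequence, we then have $u_n(\cdot,0)\ge U(\cdot,\eta)$ on $[x_0,\infty)$. Since $t^*$ is admissible, we also have
\[
A(u_n(x,0))\ge A(U(x,0))-\frac q2\ge A(U(x,\eta))-q,\qquad -nL\le x\le x_0,
\]
and $\chi(x-c^*\eta)=1$ on this interval. Hence $u_n(\cdot,0)\ge W_{-q,\eta}(\cdot,0)$ on $[-nL,\infty)$. By \eqref{per}, this is the hypothesis of the claim with $t_0=nT-t^*$ and $s=nT+\eta$. So $t^*+\eta-\sigma q=t^*+\eta/2$ is admissible, a contradiction.

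Therefore $V(\cdot,0)$ touches $U(\cdot,0)$ at some $x<0$. By the strong maximum principle they agree on $(-\infty,0)$, so $V(0,0)=0$. At very negative times $V$ vanishes on $[0,\infty)$, so Lemma \ref{lem:edge} (ii) gives $V(\cdot,0)=0$ there. Thus $V(\cdot,0)=U(\cdot,0)$, and $V=U$ for $t\ge0$ by uniqueness. The whole sequence $u_n$ therefore converges to $U$ locally uniformly on $\R\times[0,T]$. In other words,
\begin{equation}\label{local}
\lim_{t\to\infty}\ \sup_{|x-c^*t|\le N}|u(x,t)-U(x,t+t^*)|=0\qquad\mbox{for every }N>0 .
\end{equation}

\step{Step 4. The exponential estimate and uniform convergence.}
For $x\ge0$ and large $t$, both $u(x,t)$ and $U(x,t+t^*)$ lie between $U(x,t+a_0)-Ce^{-\delta t}$ and $p(x)+Ce^{-\delta t}$. By \eqref{tail},
\[
|u(x,t)-U(x,t+t^*)|\le Ce^{\delta_*(x-c^*t)}+Ce^{-\delta t}.
\]
Since $R(t+t^*)-c^*t$ is bounded, this is \eqref{right-exp}. Both functions vanish for $x\ge R(t+b)$. Together with \eqref{local}, these facts give the second limit in \eqref{right}.

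\step{Step 5. Convergence of the free boundary.}
For each $\eta>0$, the function $U(R(t)-\eta,t)$ is positive, continuous and periodic. So Step 4 gives $r(t)\ge R(t+t^*)-\eta$ for large $t$.

For the opposite bound, let $(c,\varepsilon)$ be compatible, and put $\Lambda:=b-t^*+1$ and $y:=R(t+t^*)$. For large $t$ we have $u(\cdot,t-\Lambda)=0$ on $[y,\infty)$ by \eqref{upper}, and $u<\varepsilon$ on $[y,\infty)\times[t-\Lambda,t]$ by Step 4. Lemma \ref{lem:edge} (i) yields
\[
\limsup_{t\to\infty}\,[r(t)-R(t+t^*)]\le c\Lambda+2\Psi(\varepsilon)/c .
\]
Letting first $\varepsilon\to0$ and then $c\to0$ completes the proof of \eqref{right}.

\step{Step 6. The left half, and uniqueness.}
If the data have compact support, we apply Steps 1--5 to $u(-x,t)$ and the reflected equation. This gives \eqref{left}. It also gives \eqref{left-exp}, because $l(t+t_*)+\widetilde R(t+t_*)$ stays bounded as $t\to\infty$. This proves (iii).

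Finally, let $\widehat U$ be as in (iv). Then $\widehat U(x,j\widehat T)=\widehat U(x-jL,0)\to p(x)$ as $j\to\infty$, so $\widehat U$ is spreading by (a). Hence \eqref{right} holds for $u=\widehat U$. The first limit there forces $\widehat T=T$. The difference $\widehat U(x,t)-U(x,t+t^*)$ is then invariant under $(x,t)\mapsto(x+L,t+T)$, and the second limit shows that it is zero. \hfill\qed

\end{document}
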